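\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\bU}{\bar U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The small Deborah number limit with critical data]{The small Deborah number limit for fluid-particle flows:\\ critical data and second-order convergence}
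\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the small Deborah number limit $\eps\to0$ of the Vlasov-Fokker-Planck equation coupled with the incompressible Navier-Stokes equations in $\R^3$. Fang, Qi and Wen proved pointwise convergence at rate $\eps$ for small, smooth, well-prepared data. We remove these three restrictions and gain one order. The fluid datum may be any $L^3$ field whose Navier-Stokes solution is global. The particle datum may be any bounded function with a polynomial velocity tail of order greater than five whose non-Maxwellian part is in $L^3$ in space. After an explicit correction of the limiting data, the two-term Hilbert expansion holds pointwise with error $O(\eps^2(1+1/t))$ for all $t>0$. The underlying existence theorem allows velocities in the critical spaces $\dot B^{-1+3/q}_{q,\infty}$, $q<\infty$, and particle densities up to $c\eps^{-2}$. Examples show that the rates are optimal and that the result is false for $q=\infty$.
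\end{abstract}

\section{Introduction}

\subsection{The model}
A spray of light Brownian particles in a viscous fluid is described by the Vlasov-Fokker-Planck/incompressible Navier-Stokes (VFP-INS) system
\begin{equation}\label{VFP}
\left\{\begin{aligned}
&\p_tf^\eps+\frac1\eps v\cdot\n_xf^\eps=\frac1{\eps^2}\dv_v\big[\n_vf^\eps+(v-\eps u^\eps)f^\eps\big],\\
&\p_tu^\eps+u^\eps\cdot\n_xu^\eps+\n_xp^\eps=\Delta_xu^\eps+\frac1\eps\int_{\R^3}(v-\eps u^\eps)f^\eps\,dv,\qquad\dv_xu^\eps=0,\\
&(f^\eps,u^\eps)|_{t=0}=(f^{\eps,in},u^{\eps,in}).
\end{aligned}\right.
\end{equation}
Here $x,v\in\R^3$, $f^\eps$ is the particle distribution, $u^\eps$ is the fluid velocity, and $\eps\in(0,1]$ is the Deborah number. This scaling is due to Goudon-Jabin-Vasseur \cite{GJV}. Let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. As $\eps\to0$ one expects $(f^\eps,u^\eps)\to(n_0M,u_0)$, where $(n_0,u_0)$ solves the Navier-Stokes/Kramers-Smoluchowski (NS-KS) system
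\begin{equation}\label{KS}
\left\{\begin{aligned}
&\p_tn_0+\dv_x(n_0u_0)=\Delta_xn_0,\\
&\p_tu_0+u_0\cdot\n_xu_0+\n_xp_0=\Delta_xu_0,\qquad\dv_xu_0=0,\\
&(n_0,u_0)|_{t=0}=(n_0^{in},u_0^{in}).
\end{aligned}\right.
\end{equation}

\subsection{Previous results and our contributions}\hfill

\textit{Previous results for ``well-posedness''}: For fixed $\eps$, classical solutions near equilibrium were constructed by Goudon-He-Moussa-Zhang \cite{GHMZ}. Chae-Kang-Lee \cite{CKL} obtained weak solutions, and smooth ones in the plane. Ni \cite{Ni} treats small perturbations with velocity in $H^1$ and kinetic part in $L^2_vH^2_x$. Critical regularity was reached by Danchin \cite{Da} for the model without velocity diffusion, and by Li-Shou \cite{LS} for the compressible model.

\textit{Previous results for ``hydrodynamic limit''}: Weak convergence on the two-dimensional torus was proved in \cite{GJV}. Choi-Jung \cite{CJ} made it quantitative in two dimensions, on finite time intervals, for well-prepared data and smooth limits. They obtain the rate $\eps$ in $L^1\times L^2$, and the rate $\eps^2$ for the density and the velocity in negative Sobolev norms.

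Pointwise convergence in $\R^3$ is due to Fang-Qi-Wen \cite{FQW}; see \cite{FQW2} for compressible fluids. Their main theorem gives, for $0<\eps\le1$, a global solution
\begin{equation}\label{ansatz}
f^\eps=\big[n_0+\eps v\cdot(n_0u_0-\n_xn_0)\big]M+\eps g\sqrt M,\qquad u^\eps=u_0+\eps u,
\end{equation}
with $(g,u)$ bounded in $H^4$. It assumes that $(n_0^{in}-1,u_0^{in})$ is small in $H^6$ and that $(g,u)|_{t=0}$ is small in $H^4$. In $\R^2$, Li-Wen \cite{LW} obtained the pointwise rate $\eps$ for large data, allowing vacuum and an unprepared microscopic part. Their data have four derivatives and Gaussian tails.

\textit{Mathematical challenges and our contributions}: We prove that in $\R^3$ the limit holds pointwise for large, rough, unprepared data as long as the Navier-Stokes flow is regular, uniformly in time if that flow is global. Moreover, the remainder in \eqref{ansatz} is $O(\eps^2)$ once the data of \eqref{KS} are chosen correctly. There are three difficulties.
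\begin{itemize}
\item The maximum principle bounds $f^\eps$ only by $Ce^{3t/\eps^2}$. We use instead the explicit Fokker-Planck kernel \cite{Ch} and treat $u^\eps$ as a critical drift. For fixed $\eps$ such kernel arguments are classical, see \cite{Bo,RZ}.
\item The drag force is singular in $\eps$ and need not decay in space. An exact identity (Lemma \ref{Ldrag}) splits it into a gradient, an initial layer, a stress, and a memory term. The memory term acts on the velocity as an operator of order zero.
\item For $L^3$ velocities, a direct second-order estimate loses a logarithm. The offending term is a multiple of $\n n_0\cdot\n u_0$, which we rewrite in terms of $(\p_t-\Delta)(n_0u_0)$.
\end{itemize}
The fluid spaces are those of Kato \cite{Ka} and Cannone \cite{Ca}, and perturbing a large solution that is small for large times is the strategy of Gallagher-Iftimie-Planchon \cite{GIP}. We also use the distribution of $x+\eps v$. This variable is classical in the Smoluchowski-Kramers approximation, and Blaustein \cite{Bl} used it for the Vlasov-Poisson-Fokker-Planck system.

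\subsection{Notation}
\begin{itemize}
\item We fix $k>5$ and $12<q<\infty$, and set $\alpha=\frac3{2q}$, $\beta=\frac12-\alpha$, $\gamma=\frac14$. Thus $2\alpha<\gamma$.
\item Constants in $\ls$ never depend on $\eps$ or $t$. Unlabelled derivatives act on $x$. We write $\PP$ for the Leray projector, $\la v\ra=(1+|v|^2)^{1/2}$ and $\tau_h\phi=\phi(\cdot-h)$.
\item For $\phi=\phi(x)$, let $\|\phi\|_p$ be the $L^p$ norm and $[\phi]_p=\sup_{h\ne0}|h|^{-\gamma}\|\tau_h\phi-\phi\|_p$.
\item For $g=g(x,v)$, with essential suprema,
\begin{gather*}
\|g\|_{p,k}=\sup_v\la v\ra^k\|g(\cdot,v)\|_p,\qquad[g]_{p,k}=\sup_v\la v\ra^k[g(\cdot,v)]_p,\qquad\|g\|=\|g\|_{\infty,k},\\
\rho[g]=\int g\,dv,\qquad j[g]=\int vg\,dv,\qquad g^\perp=g-\rho[g]M.
\end{gather*}
\item On a time interval $(0,T)$, $0<T\le\infty$, let
\[
\eta_u(t)=t^\beta\|u(t)\|_q+t^{1/2}\|u(t)\|_\infty,\qquad\|\phi\|_B=\sup_{0<t<T}t^\beta\|e^{t\Delta}\phi\|_q\ls\|\phi\|_3.
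\]
For $T=\infty$, $\|\cdot\|_B$ is the norm of $\dot B^{-1+3/q}_{q,\infty}$. These spaces increase with $q$.
\end{itemize}

\subsection{Main result}
Solutions are mild solutions, as defined in Section \ref{Sformal}. Let $\eta_0=\eta_0(k,q)>0$ be the constant fixed in Lemma \ref{Llin}. We call a Navier-Stokes solution $u_0$ \emph{$\Lambda$-admissible} on $(0,T)$ if
\[
A:=\sup_{0<t<T}\eta_{u_0}(t)\le\Lambda,\qquad\int_{\{\eta_{u_0}>\eta_0\}}\frac{dt}t\le\Lambda.
\]

\begin{proposition}\label{PNS}
Let $\dv u_0^{in}=0$.

\textup{(a)} Let $u_0^{in}\in L^3$, and let $u_0\in C([0,T^*);L^3)$ be the maximal Kato solution. If $T<T^*$ or $T=T^*=\infty$, then $\eta_{u_0}$ is bounded on $(0,T)$ and $\int_{\{\eta_{u_0}>c\}}dt/t<\infty$ for every $c>0$. In particular $u_0$ is admissible.

\textup{(b)} If $\|u_0^{in}\|_B$ is small, there is an admissible solution with $A\ls\|u_0^{in}\|_B$.
\end{proposition}
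\begin{proof}
By \cite{Ka}, $\eta_{u_0}$ is locally bounded and tends to $0$ as $t\to0$, and $\eta_{u_0}\ls\|u_0^{in}\|_3$ for small data. If $T^*=\infty$, then $\|u_0(t)\|_3\to0$ as $t\to\infty$ by \cite{GIP}. Restarting at a late time gives $\eta_{u_0}(t)\to0$. Part (b) is the small data theorem of \cite{Ca}; it also follows from \eqref{Bil} below.
\end{proof}

In the first theorem all data may depend on $\eps$.

\begin{theorem}\label{T1}
For every $\Lambda>0$ there are $\delta_0,C>0$, depending only on $k,q,\Lambda$, with the following property. Let $0<\eps\le1$, $0<T\le\infty$ and $\dv u^{\eps,in}=0$. Let $u_0$ be $\Lambda$-admissible on $(0,T)$, and let $n_0$ be the bounded solution of $\eqref{KS}_1$ with $n_0^{in}=\rho[f^{\eps,in}]$. Put
\[
L=\|f^{\eps,in}\|,\qquad D=\|u^{\eps,in}-u_0^{in}\|_B+\eps\|\PP j[f^{\eps,in}]\|_B,
\]
and define $D_\infty\in[0,\infty]$ like $D$, with $L^\infty$ in place of $B$. Assume
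\begin{equation}\label{small}
\delta:=\eps^2\big(A+\|f^{\eps,in}-M\|\big)+\eps^{2-3/q}\|(f^{\eps,in})^\perp\|_{q,k}+D\le\delta_0.
\end{equation}
Then \eqref{VFP} has a solution on $(0,T)$ with $\|f^\eps(t)\|\le CL$, $\eta_{u^\eps-u_0}\le C\delta$, and
\begin{align}
\|u^\eps(t)-u_0(t)\|_\infty&\le C\frac{\eps^2L}{\eps+\sqrt t}+C\min\Big\{\frac D{\sqrt t},D_\infty\Big\},\label{Eu}\\
\|f^\eps(t)-n_0(t)M\|&\le CL\Big(\frac\eps{\eps+\sqrt t}+\eps^2L+D\Big).\label{Ef}
\end{align}
If $u_0^{in}\in L^\infty$, then also
\begin{multline}\label{Ef2}
\|f^\eps(t)-n_0(t)M\|\le Ce^{-t/\eps^2}\|(f^{\eps,in})^\perp\|+C\sup_{|h|\le\eps}\|\tau_hf^{\eps,in}-f^{\eps,in}\|\\
+CL\big(\eps\|u_0^{in}\|_\infty+\eps^2L+D\big).
\end{multline}
The solution is unique among those with $\int_{\{t<1,\ \eta_{u^\eps}>2\eta_0\}}dt/t<\infty$.
\end{theorem}

For fixed data as in the next theorem, whatever their size, \eqref{small} only asks that $\eps$ be small.

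\begin{theorem}\label{T2}
Let $u_0^{in}\in L^3$ and $T$ be as in Proposition \ref{PNS}\textup{(a)}, and let $\|f^{in}\|+\|(f^{in})^\perp\|_{3,k}<\infty$. There are $\eps_0,C>0$ such that the following holds for $\eps\le\eps_0$. The system \eqref{VFP} with data $(f^{in},u_0^{in})$ has a solution on $(0,T)$, the system \eqref{KS} with data
\begin{equation}\label{corr}
\tilde n^{in}(x)=\int_{\R^3}f^{in}(x-\eps v,v)\,dv,\qquad\tilde u^{in}=u_0^{in}+\eps\PP j[f^{in}]
\end{equation}
has a solution $(\tilde n,\tilde u)$ on $(0,T)$, and for $0<t<T$,
\begin{equation}\label{E2}
\big\|f^\eps-\big[\tilde n+\eps v\cdot(\tilde n\tilde u-\n\tilde n)\big]M\big\|+\sqrt t\,\|u^\eps-\tilde u\|_\infty\le C\eps^2\Big(1+\frac1t\Big).
\end{equation}
\end{theorem}

\begin{remark}
The data of \cite[Theorem 1.1]{FQW}, with a small enough constant there, satisfy \eqref{small} with $T=\infty$ for every $\eps\in(0,1]$. Indeed $\|g\sqrt M\|_{p,k}\ls\|g\|_{H^4_{x,v}}$ for $2\le p\le\infty$. For these data the right sides of \eqref{Eu} and \eqref{Ef2} are $O(\eps)$, and their $n_0$ differs from ours by $O(\eps)$. So Theorem \ref{T1} contains the global existence and the pointwise convergence of \cite{FQW}. We do not extend their $H^4$ energy bound, whose norms are in general infinite for our data. Some hypothesis on the Navier-Stokes flow is needed, since $f^{\eps,in}=0$ is allowed.
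\end{remark}

\begin{theorem}\label{T3}
\textup{(a)} Let $u_0^{in}=0$ and $f^{in}=\mathbf1_{\{x_1>0\}}M$. Then the left side of \eqref{Ef} is at least $c\eps/(\eps+\sqrt t)$ for all $t>0$, and that of \eqref{E2} is at least $c\eps^2/t$ for $t\ge\eps^2$.

\textup{(b)} Let $u^{\eps,in}=u_0^{in}\in L^3$. If $f^{in}$ is as in Theorem \ref{T2} and $\PP j[f^{in}]\ne0$, there are $c,t_0>0$ with $\|(u^\eps-u_0)(t_0)\|_\infty\ge c\eps$ for small $\eps$. If $u_0^{in}\ne0$ and $f^{\eps,in}=\lambda\eps^{-2}M$, there are $c,t_0>0$ with $\|(u^\eps-u_0)(t_0)\|_\infty\ge c\lambda$ for all small $\lambda,\eps>0$.

\textup{(c)} Let $T>0$, $0<\lambda\le1$ and
\[
u^{\eps,in}=u_0^{in}=\lambda\sin(x_1)\mathbf e_2,\qquad f^{\eps,in}=\big(1+\lambda x_1x_2\la x\ra^{-2}\sin x_1\big)M.
\]
There is no sequence of distributional solutions of \eqref{VFP} on $(0,T)$, with $\eps\to0$, for which $\|f^\eps\|+\|u^\eps\|_\infty$ is uniformly bounded and $\|f^\eps-n_0M\|+\|u^\eps-u_0\|_\infty\to0$ locally uniformly in $(0,T)$.
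\end{theorem}

By (b), the velocity correction in \eqref{corr} is necessary, the rate $\eps^2$ for the velocity is optimal, and the limit can fail if $\eps^2L\not\to0$. In (c) the data are smooth, $u_0=e^{-t}u_0^{in}$, and for small $\lambda$ all hypotheses of Theorem \ref{T1} hold with $q=\infty$. So that endpoint is false.

\subsection{Organization of the paper}
Section \ref{Sformal} removes $\eps$ by scaling and computes the residual of the Hilbert expansion. Section \ref{Sest} contains the uniform estimates, and Section \ref{Sproof} the proofs of the theorems.

\section{Formal analysis via scaling and Hilbert expansion}\label{Sformal}

Put
\[
F=\eps^2f^\eps(\eps^2t,\eps x,v),\quad U=\eps u^\eps(\eps^2t,\eps x),\quad N=\eps^2n_0(\eps^2t,\eps x),\quad\bU=\eps u_0(\eps^2t,\eps x),\quad W=U-\bU.
\]
Then $(F,U)$ solves \eqref{VFP} with $\eps=1$, and $(N,\bU)$ solves \eqref{KS}. We still write $T$ for $T/\eps^2$. Since $\eta_{\bU}(t)=\eta_{u_0}(\eps^2t)$, admissibility is preserved, and so is the norm of $B$. With $m=\eps^2\le1$ and $\mu=\|F^{in}\|=\eps^2L$,
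\[
D=\|W^{in}\|_B+\|\PP j[F^{in}]\|_B,\qquad\delta=mA+\|F^{in}-mM\|+\|(F^{in})^\perp\|_{q,k}+D.
\]
We work in these variables unless we say otherwise.

Let $\mathcal Lg=\dv_v(\n_vg+vg)$, and let $S(t)$ be the semigroup of $\mathcal L-v\cdot\n_x$. Define
\begin{gather*}
\cK(U,F)=-\int_0^tS(t-s)\dv_v(UF)(s)\,ds,\\
\cB\Theta=-\int_0^te^{(t-s)\Delta}\PP\dv\Theta(s)\,ds,\qquad\cB_0g=-\int_0^te^{(t-s)\Delta}\dv g(s)\,ds.
\end{gather*}
A \emph{mild solution} is a pair $(F,U)$ with $\|F(t)\|$ and $\eta_U(t)$ bounded on bounded intervals and
\begin{equation}\label{mild}
F=S(t)F^{in}+\cK(U,F),\qquad U=e^{t\Delta}U^{in}+\cB(U\otimes U)+\int_0^te^{(t-s)\Delta}\PP\big(j[F]-\rho[F]U\big)\,ds.
\end{equation}
By Lemma \ref{Ldrag}, the first equation implies that the drag is $h+\n\pi$ with $h\in L^q$, and we set $\PP(h+\n\pi)=\PP h$. This is unambiguous, as $\PP$ annihilates curl-free fields in $L^q$. Mild solutions are distributional solutions, and the strong solutions of \cite{FQW} are mild. Likewise, \eqref{KS} means $N=e^{t\Delta}N^{in}+\cB_0(N\bU)$ and $\bU=e^{t\Delta}\bU^{in}+\cB(\bU\otimes\bU)$.

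The two-term expansion in \eqref{ansatz} becomes
\[
F_a=(N+v\cdot Z)M,\qquad Z=N\bU-\n N.
\]
From $\p_tN=-\dv Z$, $\n_vM=-vM$ and $\mathcal L(vM)=-vM$ we get the exact identity
\begin{equation}\label{res}
(\p_t+v\cdot\n_x-\mathcal L)F_a+\dv_v(\bU F_a)=\dv_vg_*,\qquad g_*=\big((v\cdot Z)\bU-v\cdot\n Z-\p_tZ\big)M.
\end{equation}
It remains to choose the data. The total momentum $U+\PP j[F]$ and the density of $x+v$ obey conservation laws without relaxation terms, so they should cross the initial layer almost unchanged. This suggests \eqref{corr}.

\section{Uniform estimates}\label{Sest}

We freely use the following standard bounds, for $1\le p\le l\le\infty$:
\[
\|\n^ie^{t\Delta}\phi\|_l\ls t^{-\frac i2-\frac32(\frac1p-\frac1l)}\|\phi\|_p,\quad[e^{t\Delta}\phi]_p\ls t^{-\frac\gamma2}\|\phi\|_p,\quad\|\n^2e^{t\Delta}\phi\|_\infty\ls t^{-1+\frac\gamma2-\frac3{2p}}[\phi]_p.
\]
For $i\ge1$ the first also holds with $\PP$ inserted. Splitting at $t/2$ gives, for fixed $0\le\theta<1$ and all $\lambda>0$,
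\begin{equation}\label{conv}
\int_0^t\lambda e^{-\lambda(t-s)}s^{-\theta}ds\ls t^{-\theta}\min\{1,\lambda t\}.
\end{equation}

\subsection{Micro-macro decomposition}
We decompose $g=\nu[g]M+\Pi g$, where
\[
\nu[g](x)=\int g(x-v,v)\,dv.
\]
Then $\|\nu[g]\|_\infty+\|\Pi g\|\ls\|g\|$, and $\|g^\perp\|=\|(\Pi g)^\perp\|\ls\|\Pi g\|$. Introduce the functions of time
\[
a=1-e^{-t},\quad b=\tanh\tfrac t2,\quad\varsigma=\sqrt{1-e^{-2t}},\quad\sigma=t-a-\tfrac{a^2}2,\quad\kappa=t-2b,\quad\ell=\min\{t^{3/2},t^{1/2}\}.
\]
Both $\sigma$ and $\kappa$ are comparable to $\ell^2$, and $a+b\ls\ell\,t^{-1/2}$.

The kernel of $S(t)$ is the law of the process $dx_t=v_t\,dt$, $dv_t=-v_t\,dt+\sqrt2\,d\mathsf B_t$, with $\mathsf B$ a Brownian motion \cite{Ch}. Started at $(y,w)$, it is Gaussian with mean $(y+aw,e^{-t}w)$, variances $2\sigma$ and $\varsigma^2$, and covariance $a^2$. Conditioning on $v_t$ gives
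\begin{equation}\label{kernel}
S(t)g(\cdot,v)=\int\Gamma_t(v,w)\,\tau_{b(v+w)}e^{\kappa\Delta}g(\cdot,w)\,dw,\qquad\Gamma_t=\varsigma^{-3}M(z),\quad z=\frac{v-e^{-t}w}\varsigma.
\end{equation}
Taking the marginal in $x$, and using Gaussian integration by parts for the first moment, we obtain
\begin{equation}\label{mom}
\begin{gathered}
R(t)g:=\rho[S(t)g]=e^{\sigma\Delta}\int\tau_{av}g\,dv,\qquad j[S(t)g]=e^{-t}R(t)(vg)-a^2\n R(t)g,\\
R(t)\p_{v_i}g=a\,\p_{x_i}R(t)g,\qquad R(t)(\phi M)=e^{(t-a)\Delta}\phi.
\end{gathered}
\end{equation}
Since $x_t+v_t=y+w+\sqrt2\,\mathsf B_t$, we also have
\begin{equation}\label{nu}
\nu[S(t)g]=e^{t\Delta}\nu[g],\qquad\nu[S(t)\dv_vg]=e^{t\Delta}\dv\nu[g].
\end{equation}

\begin{lemma}\label{Lsg}
Let $|g|_t=\|g\|+\ell(t)^\gamma[g]_{\infty,k}+\sqrt{1+t}\,\|\Pi g\|$ and $\omega[g]=\sup_{|h|\le1}\|\tau_hg-g\|$. For $t>0$ and $p\in\{q,\infty\}$,
\begin{gather}
|S(t)g|_t+\sqrt t\,|S(t)\dv_vg|_t\ls\|g\|,\label{S1}\\
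\|\Pi S(t)\dv_vg\|\ls t^{-\frac12}e^{-\frac t2}\|g\|+\mathbf1_{t\ge1}\,t^{-1+\frac\gamma2-\frac3{2p}}[g]_{p,k},\label{S2}\\
\|\Pi S(t)g\|\ls e^{-t}\|g^\perp\|+\omega[g].\label{S3}
\end{gather}
\end{lemma}
\begin{proof}
We first show
\begin{equation}\label{Meh}
\int\big(\la z\ra\Gamma_t+e^t|\Gamma_t-M(v)|\big)\la w\ra^{-k}dw\ls\la v\ra^{-k}.
\end{equation}
For $t\le1$, use $\la v\ra\ls\la w\ra\la z\ra$ and integrate in $z$. For $t\ge1$, put $y=e^{-t}w$. Where $|y|\le1$, we have $\la z\ra\Gamma_t\ls e^{-c|v|^2}$ and
\[
|\Gamma_t-M(v)|\ls(|y|+e^{-2t})e^{-c|v|^2}\ls e^{-t}\la w\ra e^{-c|v|^2}.
\]
Where $|y|>1$, we have $\la w\ra^{-k}dw\ls e^{-(k-3)t}\la y\ra^{-k}dy$, and $\int(e^{-c|v-y|^2}+M(v))\la y\ra^{-k}dy\ls\la v\ra^{-k}$. As $k>4$, this proves \eqref{Meh}.

Integration by parts in \eqref{kernel} gives
\begin{equation}\label{ibp}
S(t)\dv_vg=-\frac{e^{-t}}\varsigma\int\Gamma_t\,z\cdot\tau_{b(v+w)}e^{\kappa\Delta}g(\cdot,w)\,dw+b\,S(t)\dv_xg.
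\end{equation}
Now \eqref{Meh} and the smoothing of $e^{\kappa\Delta}$ bound the first two terms of $|\cdot|_t$ in \eqref{S1}. For $t\le1$ this proves all of \eqref{S1} and \eqref{S2}.

Writing $\Gamma_t=M+(\Gamma_t-M)$, we get
\[
S(t)g=M\tau_{bv}\phi+g',\qquad\phi=\int\tau_{bw}e^{\kappa\Delta}g(\cdot,w)\,dw,\qquad\|g'\|\ls e^{-t}\|e^{\kappa\Delta}g\|.
\]
Moreover $\Pi(M\tau_{bv}\phi)=M(v)\int(\tau_{bv}-\tau_{(1+b)v'})\phi\,M(v')\,dv'$. Since $\|\tau_hg-g\|\le(1+|h|)\omega[g]$, it follows that
\begin{equation}\label{PiS}
\|\Pi S(t)g\|\ls e^{-t}\|e^{\kappa\Delta}g\|+\min\big\{\|\n e^{\kappa\Delta}g\|,\omega[g]\big\}.
\end{equation}
For $t\ge1$, \eqref{ibp} and \eqref{PiS} yield $\|\Pi S(t)\dv_vg\|\ls e^{-t}\|g\|+\|\n^2e^{\kappa\Delta}g\|$. This completes \eqref{S1} and \eqref{S2}.

For \eqref{S3}, apply \eqref{PiS} to $g^\perp$. With $\rho=\rho[g]$, the other part satisfies
\[
S(t)(\rho M)-Me^{\kappa\Delta}\rho=\int\Gamma_tM(w)(\tau_{b(v+w)}-1)e^{\kappa\Delta}\rho\,dw.
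\]
This has norm $O(\omega[g])$, by \eqref{Meh} with $k+1$ in place of $k$. So does $\Pi(Me^{\kappa\Delta}\rho)$.
\end{proof}

The solution spaces $X,Y$ and an auxiliary space $X'\supset X$ are defined by
\[
\|V\|_X=\sup_tt^\beta\big(\|V\|_q+t^{\gamma/2}[V]_q\big),\qquad\|V\|_{X'}=\sup_tt^\beta\big(\|V\|_q+\ell^\gamma[V]_q\big),\qquad\|F\|_Y=\sup_t|F(t)|_t.
\]
Since $\gamma>3/q$, the Sobolev embedding gives $\eta_V\ls\|V\|_X$. The heat kernel bounds give
\begin{equation}\label{Bil}
\|e^{t\Delta}\phi\|_X\ls\|\phi\|_B,\qquad\|\cB\Theta\|_X\ls\sup_tt^{1-\alpha}\|\Theta\|_q,\qquad\|\cB(V\otimes V')\|_X\ls\sup\eta_V\,\sup\eta_{V'}.
\end{equation}

\subsection{The remainder/error system}
Let $K$ be the time convolution on $(0,t)$ with kernel $e^{-t}e^{(t-a)\Delta}$, and let $\cD=K-I$.

\begin{lemma}\label{Ldrag}
If $F$ satisfies the first equation of \eqref{mild}, then up to a gradient
\[
j[F]-\rho[F]U=e^{-t}R(t)\big(v(F^{in})^\perp\big)+\cD(\rho[F]U)+\dv\Xi.
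\]
The tensor $\Xi$ depends linearly on $UF^\perp$, and for $i=0,1$,
\begin{equation}\label{Xi}
\|\n^i\Xi(t)\|_q\ls\int_0^te^{-(t-s)}(t-s)^{-i/2}\|UF^\perp(s)\|_{q,k}\,ds.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{mom}, $R(t)(v\phi M)=-a\n R(t)(\phi M)$ is a gradient. Hence $S(t)F^{in}$ contributes the first term. Next, $v_i\dv_vg=\p_{v_l}(v_ig_l)-g_i$, with summation over $l$. So, up to a gradient,
\[
-j_i[S(t)\dv_vg]=e^{-t}\big(R(t)g_i-a\,\p_lR(t)(v_ig_l)\big).
\]
For $g=\rho[F]UM$ the last term is again a gradient, and the first produces $K(\rho[F]U)$ after time integration. For $g=UF^\perp$ we have $\rho[g]=0$, so $R(t)g=e^{\sigma\Delta}\int(\tau_{av}-1)g\,dv$. The right side then equals
\[
-\p_l\Big(ae^{-t}e^{\sigma\Delta}\int\Big[\int_0^1v_l\,\tau_{\theta av}g_i\,d\theta+v_i\,\tau_{av}g_l\Big]dv\Big).
\]
Time convolution defines $\Xi$, and \eqref{Xi} follows from $a\sigma^{-1/2}\ls t^{-1/2}$.
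\end{proof}

Let $E_0$ be the time convolution with $e^{t\Delta}$, and put
\begin{gather*}
\cT_0=E_0\cD,\qquad\cG(U,F)=\PP\cT_0(\rho[F]U)-\cB\,\Xi,\qquad W_1=e^{t\Delta}\big(W^{in}+a(t)\PP j[F^{in}]\big),\\
\cI=\int_0^te^{-s}\PP\Big(e^{(t-s)\Delta}R(s)\big(v(F^{in})^\perp\big)-e^{t\Delta}j[F^{in}]\Big)ds,\qquad\cC[g]=\int(\tau_v\bU-\bU)\,\tau_vg\,dv.
\end{gather*}
Given the kinetic equation, the fluid equation in \eqref{mild} is equivalent to
\begin{equation}\label{eqW}
W=W_1+\cI+\cG(U,F)+\cB(U\otimes W+W\otimes\bU).
\end{equation}
By \eqref{nu} and $\nu[\bU F]=\bU\nu[F]+\cC[F]$, the density error $\chi=\nu[F]-N$ solves
\begin{equation}\label{eqchi}
\chi=e^{t\Delta}\chi^{in}+\cB_0\big(\bU\chi+\cC[F]+\nu[WF]\big).
\end{equation}
Directly from the definition,
\begin{equation}\label{comm}
\|\cC[g]\|_p\ls\min\{\|\bU\|_p,\|\n\bU\|_p\}\,\|g\|.
\end{equation}

\subsection{\textit{A priori} estimates for the NS-KS system and its linearization}
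The next lemma replaces the smallness of the limiting flow. Let $\mathsf k(\theta)=\theta^{\alpha/2-1}(1-\theta)^{-7/8}$ and $c_*=(4\int_0^1\mathsf k)^{-1}$.

\begin{lemma}\label{Lvol}
Let $0\le\zeta\le\Lambda$ and $\int_{\{\zeta>c_*\}}dt/t\le\Lambda$. If $z\ge0$ is bounded on bounded intervals and
\[
z(t)\le z_0+\int_0^1\mathsf k(\theta)\zeta(\theta t)z(\theta t)\,d\theta\qquad(0<t<T),
\]
then $z\le C(\Lambda,q)z_0$.
\end{lemma}
\begin{proof}
Choose $k_0$ with $\Lambda\int_{\{\mathsf k>k_0\}}\mathsf k\le\frac14$, and let $\bar z(t)=\sup_{s\le t}z(s)$. The sets $\{\zeta(\theta t)\le c_*\}$ and $\{\mathsf k>k_0\}$ each contribute at most $\bar z(t)/4$. Therefore
\[
\bar z(t)\le2z_0+2\Lambda k_0\int_{\{s<t,\ \zeta>c_*\}}\bar z(s)\frac{ds}s,
\]
and Gronwall's lemma concludes.
\end{proof}

Call a field $V$ \emph{controlled} if $\sup\eta_V$ and $\int_{\{\eta_V>2\eta_0\}}dt/t$ are finite. Constants below may depend on upper bounds for these two numbers. Call $\psi>0$ a \emph{weight} if $t^{(1+\alpha)/2}\psi(t)$ is nondecreasing. Sums and minima of weights are weights.

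\begin{lemma}\label{Llin}
There is $\eta_0(k,q)>0$ such that the following maps have bounded inverses whenever $V,V'$ are controlled.

\textup{(a)} $F\mapsto F-\cK(V,F)$, for the norm $\sup_t\|F\|$.

\textup{(b)} $w\mapsto w-\cB(V\otimes w+w\otimes V')$ and $w\mapsto w-\cB_0(Vw)$, for each of the norms
\[
\sup\eta_w,\qquad\sup_t\big(\|w\|_3+\sqrt t\|w\|_\infty\big),\qquad\sup_t\|w\|_\infty/\psi,
\]
uniformly in the weight $\psi$. The bound in the last norm applies to every solution $w$ with $\sqrt t\|w\|_\infty$ bounded on bounded intervals.
\end{lemma}
\begin{proof}
Let $\eta=\eta_V+\eta_{V'}$. In the norms $\|\cdot\|$, $\|\cdot\|_q$ and $\|\cdot\|_3$, the Duhamel integrand is at most $C(t-s)^{-1/2}s^{-1/2}\eta(s)$ times the same norm of the unknown; for (a) use \eqref{S1}. In $L^\infty$ we use the factor $C(t-s)^{-1/2-\alpha}s^{-\beta}\eta(s)$ instead. After substituting $s=\theta t$, each case becomes the inequality of Lemma \ref{Lvol} with $\zeta=C_1\eta$ and $C_1=C_1(k,q)$. Fix $\eta_0=c_*/(4C_1)$.

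The resulting a priori bound persists when the integral operator is multiplied by a number in $[0,1]$, so the method of continuity gives invertibility. For the last assertion, use the weight $\psi+ct^{-1/2}$ and let $c\to0$.
\end{proof}

In particular $N$ exists, is unique, and $\|N\|_\infty\ls\|N^{in}\|_\infty$.

\begin{lemma}\label{Lsm}
Let $(N,\bU)$ solve \eqref{KS} with $\eta_{\bU}\le\Lambda$ and $N$ bounded. Then $\|\bU\|_X\ls\sup\eta_{\bU}$. For $i,n\ge0$ and $3\le p\le\infty$,
\begin{gather*}
\|\p_t^i\n^n\bU\|_\infty\ls t^{-i-\frac{n+1}2},\qquad\|\p_t^i\n^nN\|_\infty\ls t^{-i-\frac n2}\sup_s\|N(s)\|_\infty,\\
\|\n^n\bU(t)\|_p\ls t^{-\frac n2}\sup_{t/2\le s\le t}\|\bU(s)\|_p.
\end{gather*}
\end{lemma}
\begin{proof}
The equation and \eqref{Bil} bound first $\|\bU^{in}\|_B$ and then $\|\bU\|_X$. For the other bounds, rescale to $t=1$. A bounded mild solution on $[\frac14,1]$ has bounded derivatives of all orders on $[\frac12,1]$, with bounds depending only on its supremum \cite[Proposition 4.1]{KNSS}. On $[\frac12,1]$, $\bU$ and $N$ thus solve linear Duhamel equations with the smooth coefficient $\bU$. Each iteration of these equations, restarted at a slightly later time, gains half a derivative in $L^p$, respectively $L^\infty$. The time derivatives of $N$ follow from its equation.
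\end{proof}

\subsection{\textit{A priori} estimates for the kinetic part}

\begin{lemma}\label{Lkin}
We have $\|\cK(V,F)\|_Y\ls\|V\|_X\|F\|_Y$. If $V$ is controlled and $\|V\|_X\ls1$, then $I-\cK(V,\cdot)$ has a bounded inverse on $Y$.
\end{lemma}
\begin{proof}
The function $\ell^{-\gamma}$ is comparable to $t^{-\gamma/2}+t^{-3\gamma/2}$, and $\frac12+\frac{3\gamma}2<1$. So \eqref{S1} and $\|V(s)\|_\infty\ls s^{-1/2}\|V\|_X$ give
\begin{equation}\label{K1}
\|\cK(V,F)\|+\ell^\gamma[\cK(V,F)]_{\infty,k}\ls\|V\|_X\sup_s\|F(s)\|.
\end{equation}
Let $c_F=\|V\|_X\sup_s(\|F\|+\ell^\gamma[F]_{\infty,k})$. Then $[VF]_{q,k}\le[V]_q\|F\|+\|V\|_q[F]_{\infty,k}\ls c_Fs^{-\beta}\ell(s)^{-\gamma}$. By \eqref{S2} with $p=q$, and since $\gamma/2>\alpha$,
\begin{multline}\label{K2}
\|\Pi\cK(V,F)\|\ls c_F\int_0^t\frac{e^{-(t-s)/2}}{\sqrt{s(t-s)}}\,ds+c_F\mathbf1_{t\ge1}\int_0^t(t-s)^{-1+\frac\gamma2-\alpha}s^{-\beta}\ell(s)^{-\gamma}ds\\
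\ls c_F(1+t)^{-1/2}.
\end{multline}
This proves the first claim. For $G\in Y$, Lemma \ref{Llin}(a) gives a unique bounded solution of $F=G+\cK(V,F)$. Applying \eqref{K1} and then \eqref{K2} yields $\|F\|_Y\ls\|G\|_Y$.
\end{proof}

\subsection{\textit{A priori} estimates for the fluid part}

\begin{lemma}\label{Lmem}
The operator $\cT_0$ is bounded from $X'$ to $X$. Moreover $I-m\cT_0$ has a bounded inverse on $X$, uniformly in $m\in[0,1]$, and the inverse commutes with $\PP$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} Let $E_m$ be the solution operator of $\p_t-\Delta+m-mK$ with zero initial data. Each term of its Neumann series is a time convolution of kernels $e^{-mt}e^{t\Delta}$ and $me^{-t}e^{(t-a)\Delta}$. Hence $E_m$ has kernel $\int e^{r\Delta}\pi_t(dr)$, with finite positive measures $\pi_t$ on $[0,t]$. For $\lambda>0$, the function $y_\lambda(t)=\int e^{-\lambda r}\pi_t(dr)\ge0$ satisfies
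\[
y_\lambda'+(\lambda+m)y_\lambda\le m\int_0^te^{-s}y_\lambda(t-s)\,ds,\qquad y_\lambda(0)=1.
\]
Let $\lambda_*=\frac13\min\{\lambda,1\}$. Since $\lambda+m-\lambda_*\ge m/(1-\lambda_*)$, the function $e^{-\lambda_*t}$ is a supersolution, and so $y_\lambda\le e^{-\lambda_*t}$. For $\lambda\ge1$, inserting this on the right gives $y_\lambda\le e^{-\lambda t}+3\lambda^{-1}e^{-t/3}$. In both cases
\[
\lambda y_\lambda(t)\ls\lambda e^{-\lambda t}+\lambda_*e^{-\lambda_*t}.
\]

\textbf{Step 2.} Let $\dot\Delta_i$ be the Littlewood-Paley blocks. We use $\|\dot\Delta_ie^{r\Delta}\phi\|_q\ls e^{-c4^ir}\|\dot\Delta_i\phi\|_q$, and the equivalence of $[\phi]_q$ with $\sup_i2^{i\gamma}\|\dot\Delta_i\phi\|_q$ \cite[Chapter 2]{BCD}. With $\lambda=c4^i$, Step 1 and \eqref{conv} give
\[
\|\dot\Delta_i\Delta E_mg(t)\|_q\ls\int_0^t\lambda y_\lambda(t-s)\|\dot\Delta_ig(s)\|_q\,ds\ls t^{-\beta}(4^it)^{-\gamma/2}\min\{1,4^it\}\|g\|_X.
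\]
Summing in $i$, and also taking the weighted supremum, we see that $\Delta E_m$ is bounded on $X$.

\textbf{Step 3.} Let $P_m$ and $Q$ be the time convolutions with $e^{-(1+m)t}$ and $e^{-t}\int_0^{t-a}e^{r\Delta}dr$. Both map $X'$ to $X$, by \eqref{conv} and $\min\{1,t\}\ell^{-\gamma}\le t^{-\gamma/2}$. Take Laplace-Fourier symbols, with $\p_t\mapsto z$ and $-\Delta\mapsto\lambda$:
\[
\hat P_m=\frac1{1+m+z},\qquad\hat\cD=-\frac z{1+z}-\lambda\hat Q,\qquad\frac1{\hat E_m}=\frac{z(1+m+z)}{1+z}+\lambda(1+m\hat Q).
\]
Eliminating $z/(1+z)$ yields
\begin{equation}\label{Tm}
\cT_m:=E_m\cD=-P_m+\Delta E_m(Q-P_m-mP_mQ).
\end{equation}
So $\cT_m:X'\to X$ is bounded uniformly in $m\in[0,1]$. Finally $E_m-E_0=mE_0\cD E_m$ and all these operators commute, so $(I-m\cT_0)^{-1}=I+m\cT_m$.
\end{proof}

\begin{lemma}\label{Lsrc}
We have
\begin{gather*}
\|\cG(V,F)\|_X+\sup_t\sqrt{1+t}\,\|\cG(V,F)\|_\infty\ls\|V\|_X\|F\|_Y,\\
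\|\cI\|_X\ls\|(F^{in})^\perp\|_{q,k},\qquad\sqrt{1+t}\,\|\cI(t)\|_\infty\ls\|(F^{in})^\perp\|.
\end{gather*}
\end{lemma}
\begin{proof}
Let $\|V\|_X=\|F\|_Y=1$. Then $\|\rho[F]V\|_{X'}\ls1$, and $\|\Xi(t)\|_q\ls t^{-\beta}(1+t)^{-1/2}$ by \eqref{Xi}. Lemma \ref{Lmem} and \eqref{Bil} give the bound in $X$, hence the $L^\infty$ bound for $t\ge1$. For $t\le1$, use $\|\cD(\rho[F]V)(s)\|_q\ls s^{-\beta}$ to get
\[
\|\cG(V,F)\|_\infty\ls\int_0^t\big((t-s)^{-\alpha}+(t-s)^{-\frac12-\alpha}\big)s^{-\beta}ds\ls1.
\]

Next, by \eqref{mom},
\[
R(s)\big(v(F^{in})^\perp\big)=e^{\sigma(s)\Delta}\big(j[F^{in}]-a(s)\dv\Theta_s\big),\qquad\Theta_s=\int_0^1\!\!\int v\otimes v\,\tau_{\theta a(s)v}(F^{in})^\perp dv\,d\theta.
\]
Since $k>5$, $\|\Theta_s\|_p\ls\|(F^{in})^\perp\|_{p,k}$. With $t'=t-s+\sigma(s)\in[t-s,t]$, the integrand of $\cI$ is
\[
-e^{-s}\Big(\int_{t'}^t\PP\Delta e^{r\Delta}j[F^{in}]\,dr+a(s)e^{t'\Delta}\PP\dv\Theta_s\Big).
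\]
Now $\log(t/t')+a(s)/\sqrt{t'}\ls\sqrt{s/(t-s)}$. So for $p\in\{q,\infty\}$ its $L^p$ norm is at most $Ce^{-s}\sqrt{s/(t-s)}\,\|(F^{in})^\perp\|_{p,k}$. Its seminorm $[\cdot]_q$ costs a further factor $(t-s)^{-\gamma/2}$. Integration in $s$ finishes the proof.
\end{proof}

\subsection{Total estimate}

\begin{proposition}\label{Ptot}
Let $(F,U)$ be a mild solution and $\bU$ a Navier-Stokes solution. Suppose that $U,\bU$ are controlled, $\|U\|_X\ls1$, and $\|W_1\|_\infty\le\psi$ for a weight $\psi$. Then
\[
\|F\|_Y\ls\mu,\qquad\|W(t)\|_\infty\ls\mu(1+t)^{-1/2}+\psi(t).
\]
\end{proposition}
\begin{proof}
The first bound follows from \eqref{S1} and Lemma \ref{Lkin}. For the second, apply Lemma \ref{Lsrc} and Lemma \ref{Llin}(b) to \eqref{eqW}.
\end{proof}

\section{Proof of main result}\label{Sproof}

\subsection{Proof of Theorem \ref{T1}}\hfill

\textbf{Step 1: Existence.} Consider divergence-free $W$ with $\|W\|_X\le r$, where $r\le1$ is so small that $\eta_W\le\eta_0$. Then $U=\bU+W$ is controlled and $\|U\|_X\ls A+r$. By Lemma \ref{Lkin}, the kinetic equation has a unique solution $F=mM+G_W$, and
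\[
(I-\cK(U,\cdot))G_W=S(t)(F^{in}-mM)+m\cK(U,M).
\]
For a second field $W'$, we have $(I-\cK(U,\cdot))(G_W-G_{W'})=\cK(W-W',mM+G_{W'})$. Hence
\begin{equation}\label{GW}
\|G_W\|_Y\ls\delta+m\|W\|_X,\qquad\|G_W-G_{W'}\|_Y\ls(m+\delta)\|W-W'\|_X.
\end{equation}

Let $\cB_{\bU}W=\cB(\bU\otimes W+W\otimes\bU)$. By Lemma \ref{Llin}(b) and \eqref{Bil}, $I-\cB_{\bU}$ has a bounded inverse on the divergence-free fields of $X$. Since $\cG(U,mM)=m\cT_0U$, equation \eqref{eqW} reads
\[
(I-m\cT_0)(I-\cB_{\bU})W=W_1+\cI+m\cT_0(\bU+\cB_{\bU}W)+\cB(W\otimes W)+\cG(\bU+W,G_W).
\]
By Lemma \ref{Lmem} we can invert the left side and write this as $W=\mathcal F(W)$. Lemma \ref{Lsrc}, \eqref{Bil}, \eqref{GW} and $mA\le\delta$ give $\|\mathcal F(0)\|_X\le C_2\delta$. They bound the Lipschitz constant of $\mathcal F$ on the ball by
\[
C\big(mA+r+(\delta+mr)+(A+r)(m+\delta)\big)\ls\delta+r.
\]
Take $r=2C_2\delta$. If $\delta_0$ is small, $\mathcal F$ is a contraction of the ball. Its fixed point gives a solution with $\|W\|_X\ls\delta$.

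\textbf{Step 2: Uniqueness.} Let $(F,U)$ and $(F',U')$ be two solutions in the stated class. We may assume $T<\infty$, so that $U,U'$ are controlled. In this step constants may depend on the two solutions. Let $\bar z(t)=\sup_{s\le t}\eta_{U-U'}(s)$.

Lemma \ref{Llin}(a) gives $\|(F-F')(s)\|\ls\bar z(s)$, so $\|(UF-U'F')(s)\|_{q,k}\ls s^{-\beta}\bar z(s)$. By Lemma \ref{Ldrag}, the projected drag forces differ by $O(s^{-\beta}\bar z(s))$ in $L^q$. Lemma \ref{Llin}(b) on $(0,t)$ then gives
\[
\bar z(t)\le Ct\int_0^1\mathsf k(\theta)\bar z(\theta t)\,d\theta.
\]
Thus $\bar z=0$ on some interval $(0,t_0]$. Lemma \ref{Lvol} with $\zeta=CT\mathbf1_{t>t_0}$ shows that $\bar z\equiv0$.

\textbf{Step 3: Proof of \eqref{Eu} and \eqref{Ef}.} We have $\|W_1\|_\infty\ls\min\{Dt^{-1/2},\eps D_\infty\}$. Proposition \ref{Ptot} gives $\|F\|_Y\ls\mu$ and, after rescaling, \eqref{Eu}. In particular $\sqrt t\|W\|_\infty\ls\mu+D$, so
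\begin{equation}\label{WF}
\|\cB_0\nu[WF]\|_\infty+\|\cK(W,F)\|\ls\mu(\mu+D).
\end{equation}
Since $\chi^{in}=\int(\tau_v-1)F^{in}dv$, we have $\|e^{t\Delta}\chi^{in}\|_\infty\ls\mu(1+t)^{-1/2}$. By \eqref{comm} and Lemma \ref{Lsm},
\[
\|\cB_0\cC[F]\|_\infty\ls\mu\int_0^t(t-s)^{-\frac12-\alpha}s^{-\beta}(1+s)^{-\frac12}ds\ls\mu(1+t)^{-\frac12}.
\]
Lemma \ref{Llin}(b), applied to \eqref{eqchi}, gives $\|\chi\|_\infty\ls\mu((1+t)^{-1/2}+\mu+D)$. As $F-NM=\chi M+\Pi F$ and $\|\Pi F\|\ls\mu(1+t)^{-1/2}$, this proves \eqref{Ef}.

\textbf{Step 4: Proof of \eqref{Ef2}.} Let $u_*=\|\bU^{in}\|_\infty=\eps\|u_0^{in}\|_\infty$. Lemma \ref{Llin}(b) with a constant weight and Lemma \ref{Lsm} give $\|\bU\|_\infty+\sqrt t\|\n\bU\|_\infty\ls u_*$. Hence $\|\bU F\|+\ell^\gamma[\bU F]_{\infty,k}\ls\mu u_*$, and \eqref{S2} with $p=\infty$ yields $\|\Pi\cK(\bU,F)\|\ls\mu u_*$. Together with \eqref{S3} and \eqref{WF},
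\[
\|\Pi F\|\ls e^{-t}\|(F^{in})^\perp\|+\omega[F^{in}]+\mu(u_*+\mu+D).
\]
In \eqref{eqchi} we now have $\|\chi^{in}\|_\infty\ls\omega[F^{in}]$ and $\|\cC[F](s)\|_\infty\ls\mu u_*s^{-1/2}$. So $\|\chi\|_\infty\ls\omega[F^{in}]+\mu(u_*+\mu+D)$, and \eqref{Ef2} follows.\qed

\subsection{Proof of Theorem \ref{T2}}
Constants may now depend on the fixed data and on $T$ in the original variables.

\textbf{Step 1: The velocity.} Apply Theorem \ref{T1} around $u_0$, once to the data $(f^{in},u_0^{in})$ and once to $(0,\tilde u^{in})$. In both cases $\delta\ls\eps$. We obtain $(f^\eps,u^\eps)$ and $\tilde u$, with
\begin{equation}\label{etat}
\max\{\eta_{u^\eps},\eta_{\tilde u}\}\le\eta_{u_0}+C\eps.
\end{equation}
From now on $(N,\bU)$ denotes the rescaling of $(\tilde n,\tilde u)$. Thus $\chi^{in}=0$ and $W^{in}=-\PP j[F^{in}]$.

By Lemma \ref{Llin}(b), the linear equation $w=e^{t\Delta}\bU^{in}+\cB(\bU\otimes w)$ has a solution with $\|w\|_3+\sqrt t\|w\|_\infty\ls1$. Uniqueness for the weight $t^{-1/2}$ gives $w=\bU$. By interpolation and Lemma \ref{Lsm},
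\begin{equation}\label{Up}
\|\n^n\bU(t)\|_p\ls t^{-\frac{n+1}2+\frac3{2p}},\qquad3\le p\le\infty.
\end{equation}
Moreover $W_1=-e^{-t}e^{t\Delta}\PP j[F^{in}]$ and $\|j[F^{in}]\|_{2q}\ls\eps^{2-\alpha}$, so $\|W_1\|_\infty\ls\eps^{2-\alpha}t^{-(1+\alpha)/2}$. Proposition \ref{Ptot} and Young's inequality give
\begin{equation}\label{W2}
\sqrt t\,\|W\|_\infty\ls\psi_0(t):=\eps^2+\eps^{2-\alpha}t^{-\alpha/2}\ls\eps^2+t^{-1}.
\end{equation}
This is the velocity part of \eqref{E2}.

The remaining equations are linear in $(F,N)$, so we divide both by $\eps^2$. Then $\|F\|+\|N\|_\infty\ls1$. With $H=F-F_a$, we must show $\|H\|\ls t^{-1}+\eps^2$. This is clear for $t\le2$, where $\|H\|\ls t^{-1/2}$. Consider the statement
\begin{equation}\label{ind}
\|H(t)\|\ls t^{-\vartheta}+\eps^2\qquad(1\le t<T).
\end{equation}
It holds for $\vartheta=0$. We assume it for some $\vartheta\in\{0,\frac13,\frac23\}$ and prove it for $\vartheta'=\vartheta+\frac13$.

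\textbf{Step 2: The microscopic part.} For $t\ge2$, \eqref{res} gives
\[
H(t)=S(\tfrac t2)H(\tfrac t2)-\int_{t/2}^tS(t-s)\dv_v\big(\bU H+WF+g_*\big)\,ds.
\]
By Lemma \ref{Lsm}, $\|g_*(s)\|+s^{\gamma/2}[g_*(s)]_{\infty,k}\ls s^{-1}$ for $s\ge1$. We use \eqref{S2} with $p=\infty$ for $g_*$, and \eqref{S1} for the other terms:
\[
\|\Pi H(t)\|\ls\frac{\log t}{\sqrt t}\big(t^{-\vartheta}+\eps^2+\psi_0(t)\big)+\frac1t\ls t^{-\vartheta'}+\eps^2.
\]
Also $\nu[F_a]=e^{\Delta/2}(N-\dv Z)=N+O(t^{-1})$, so $\nu[H]=\chi+O(t^{-1})$. It remains to prove $\|\chi\|_\infty\ls t^{-\vartheta'}+\eps^2$ for $t\ge2$.

\textbf{Step 3: The commutator.} For $t\ge1$, split $H=H'+H''$ with $\|H'\|\ls t^{-\vartheta}$ and $\|H''\|\ls\eps^2$. Put $H''=0$ for $t<1$, and let $h=\cB_0\cC[F-H'']$. We claim that
\begin{equation}\label{hest}
\|h(t)\|_l\ls t^{\frac3{2l}}(1+t)^{-\vartheta'},\qquad l\in\{6,\infty\}.
\end{equation}
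For $t\le2$ this follows from $\|\cC[F-H''](s)\|_6\ls s^{-1/4}$.

For times $s\ge1$, expand $\tau_v\bU-\bU$ to second order in $v$, and use
\[
\tau_vN+v\cdot\tau_vZ=N+v\cdot(Z-\n N)+O(|v|^2/s).
\]
Integrating against $M$ and using \eqref{Up}, we find for $3\le p\le\infty$
\begin{equation}\label{Tay}
\cC[F_a]=\tfrac12N\Delta\bU+(2\n N-N\bU)\cdot\n\bU+O_{L^p}\big(s^{-2+\frac3{2p}}\big).
\end{equation}
The equations for $N$ and $\bU$ give
\[
2\n N\cdot\n\bU=-(\p_s-\Delta)(N\bU)-(\bU\cdot\n N)\bU-N\PP(\bU\cdot\n\bU).
\]
Since $F-H''=F_a+H'$, it follows that
\begin{equation}\label{null}
\cC[F-H'']=\tfrac12\p_i(N\p_i\bU)-\tfrac34(\p_s-\Delta)(N\bU)+\mathcal Q+\mathcal R,
\end{equation}
where
\[
\mathcal Q=-N\bU\cdot\n\bU-\tfrac34(\bU\cdot\n N)\bU-\tfrac34N\PP(\bU\cdot\n\bU),
\]
and $\mathcal R$ is the sum of $\cC[H']$ and the remainder in \eqref{Tay}. By \eqref{Up} and \eqref{comm}, $\|\mathcal Q\|_2\ls s^{-3/4}$ and $\|\mathcal R\|_p\ls s^{-1-\vartheta+3/(2p)}$.

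Let $t\ge2$. We list the contributions to $t^{-3/(2l)}\|h(t)\|_l$.
\begin{itemize}
\item On $(0,1)$, $\|\cC[F]\|_3\ls1$. The contribution is $O(t^{-1})$.
\item On $(\frac t2,t)$, \eqref{Tay} and \eqref{comm} give $\|\cC[F-H'']\|_6\ls t^{-5/4}+t^{-3/4-\vartheta}$. The contribution is $O(t^{-1}+t^{-1/2-\vartheta})$.
\item On $(1,\frac t2)$ we use \eqref{null}. In its first term, we move the derivative to the heat kernel and get $t^{-3/2}\int_1^t\|\n\bU\|_3\,ds\ls t^{-1}$. The second term produces the total derivative $\p_s(e^{(t-s)\Delta}\dv(N\bU))$, and its boundary values give $t^{-1}\sup\|N\bU\|_3\ls t^{-1}$. The term $\mathcal Q$ gives $t^{-5/4}\int_1^ts^{-3/4}ds\ls t^{-1}$. Finally $\mathcal R$, with $p=3$, gives $t^{-1}\int_1^ts^{-1/2-\vartheta}ds$.
\end{itemize}
For each of the three values of $\vartheta$, all of these are $O(t^{-\vartheta'})$. This proves \eqref{hest}.

\textbf{Step 4: The density.} By \eqref{eqchi} and Lemma \ref{Llin}(b), $\chi=\chi_1+\chi_2$, where $\chi_1,\chi_2$ are the bounded solutions of
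\[
\chi_1=h+\cB_0(\bU\chi_1),\qquad\chi_2=\cB_0\big(\cC[H'']+\nu[WF]\big)+\cB_0(\bU\chi_2).
\]
Since $\|(\cC[H'']+\nu[WF])(s)\|_\infty\ls s^{-1/2}\psi_0(s)$ and $\psi_0$ is a weight, we have $\|\chi_2\|_\infty\ls\psi_0$.

As $\chi_1$ is bounded, its equation gives $\|\chi_1\|_6\ls t^{1/4}$. So $z=t^{\vartheta'-1/4}\|\chi_1\|_6$ is bounded on bounded intervals. We use
\[
\|e^{(t-s)\Delta}\dv(\bU\chi_1)\|_6\ls(t-s)^{-7/8}\|\bU\|_4\|\chi_1\|_6.
\]
Because $\theta^{1/8-\vartheta'}(1-\theta)^{-7/8}\le\mathsf k(\theta)$, the function $z$ satisfies the inequality of Lemma \ref{Lvol}, with $z_0\ls1$ and
\[
\zeta=Cs^{1/8}\|\bU\|_4\ls\|\bU\|_3^{3/4}\eta_{\bU}^{1/4}\ls\big(\eta_{u_0}(\eps^2s)+\eps\big)^{1/4}.
\]
Here we used \eqref{etat}. For small $\eps$, Proposition \ref{PNS}(a) bounds $\int_{\{\zeta>c_*\}}ds/s$ uniformly. Hence $\|\chi_1\|_6\ls t^{1/4-\vartheta'}$.

Finally, estimate $\bU\chi_1$ in $L^{12/5}$ for $s<t/2$ and in $L^6$ for $s>t/2$:
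\[
\|\cB_0(\bU\chi_1)\|_\infty\ls t^{-\frac98}\int_0^{t/2}s^{\frac18-\vartheta'}ds+t^{-\frac14-\vartheta'}\int_{t/2}^t(t-s)^{-\frac34}ds\ls t^{-\vartheta'}.
\]
With \eqref{hest} and \eqref{W2}, this proves \eqref{ind} for $\vartheta'$. After three rounds $\vartheta'=1$, and rescaling gives \eqref{E2}.\qed

\subsection{Proof of Theorem \ref{T3}}\hfill

\textbf{(a)} Let $\phi=\mathbf1_{\{x_1>0\}}$. By Lemma \ref{Ldrag}, the solution is $U=0$, $F=\eps^2S(t)(\phi M)$. By \eqref{mom},
\[
\eps^{-2}\|j[F]\|_\infty=a\|\n e^{(t-a)\Delta}\phi\|_\infty=\frac a{\sqrt{4\pi(t-a)}}\gtrsim(1+t)^{-1/2},
\]
while $j[NM]=0$. This gives the first bound. Next, $\eps^{-2}\rho[F]=e^{(t-a)\Delta}\phi$, and the expansion in \eqref{E2} has density $e^{(t+1/2)\Delta}\phi$. At $x_1=\sqrt t$ these differ by at least $c/t$ for $t\ge1$.

\textbf{(b)} We return to the original variables, and write $n^\eps=\rho[f^\eps]$. Let $\phi\in C_c^\infty$ be divergence-free, and let $t<\min\{1,T\}$. Test \eqref{eqW} against $\phi$, using \eqref{Tm} with $m=0$. The tensors under $\cB$ are $O((\mu+D)s^{\alpha-1})$ in $L^q$, and $(Q-P_0)(\rho[F]U)$ is $O(\mu s^{-\beta})$ in $L^q$. Both bounds are scale-invariant. Moving the derivatives to $\phi$ and using Lemma \ref{Lsrc} for $\cI$, we obtain
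\begin{multline*}
\la(u^\eps-u_0)(t),\phi\ra=\eps(1-e^{-t/\eps^2})\la j[f^{\eps,in}],e^{t\Delta}\phi\ra-\int_0^te^{-(t-s)/\eps^2}\la n^\eps u^\eps,\phi\ra\,ds\\
+O\big((\mu+D)t^\alpha\big)+O\big(\eps^2t^{-1/2}\|(f^{\eps,in})^\perp\|\big).
\end{multline*}
In the first case, choose $\phi$ with $\la j[f^{in}],\phi\ra=1$. The right side divided by $\eps$ is $\la j[f^{in}],e^{t\Delta}\phi\ra+O(t^\alpha)+o(1)$ as $\eps\to0$.

In the second case $(f^{\eps,in})^\perp=0$ and $D=0$. Theorem \ref{T1} gives $\eps^2n^\eps=\lambda(1+O(\lambda+\eps/(\eps+\sqrt s)))$ and $u^\eps=u_0+O(\lambda/\sqrt s)$. Choose $\phi$ with $\la u_0^{in},\phi\ra=1$. The right side divided by $\lambda$ is $-\la u_0(t),\phi\ra+O(t^\alpha)+o(1)$ as $(\lambda,\eps)\to0$. In both cases it suffices to fix $t=t_0$ small.

\textbf{(c)} Suppose that such a sequence exists. Let $\Phi_s$ be the heat kernel, and for $R\ge2$ set
\[
\phi_R=(\n\p_1-\mathbf e_1\Delta)\int_1^R\Phi_s\,ds.
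\]
Cutting off the potential shows that $\phi_R$ is a limit of compactly supported divergence-free fields in the Schwartz class. Moreover $\|\phi_R\|_1\ls\log R$ and $\|\n\phi_R\|_1+\|\n^2\phi_R\|_1\ls1$. Hence the seminorm
\[
\mathfrak p(g)=\limsup_{R\to\infty}\frac{|\la g,\phi_R\ra|}{\log R}
\]
satisfies $\mathfrak p(g)\ls\|g\|_\infty$ and vanishes on first and second derivatives of bounded functions. It also vanishes on bounded divergence-free fields $g$, for which $\la g,\phi_R\ra=\la g_1,\Phi_1-\Phi_R\ra$.

Let $j^\eps=j[f^\eps]$ and $\Sigma=\int v\otimes v\,f^\eps dv$. Both are bounded, since $k>5$. The momentum equations are
\[
\eps^2\p_tj^\eps+j^\eps=\eps(n^\eps u^\eps-\dv\Sigma),\qquad\p_t(u^\eps+\eps j^\eps)+\dv(u^\eps\otimes u^\eps+\Sigma)+\n p^\eps=\Delta u^\eps.
\]
Testing the second against $\phi_R$ shows that $\la j^\eps(t),\phi_R\ra$ is bounded in $R$, so $\mathfrak p(j^\eps(t))=0$. Since $j^\eps(0)=0$, the first then gives
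\[
\mathfrak p\Big(\eps^{-2}\int_0^te^{-(t-s)/\eps^2}n^\eps u^\eps\,ds\Big)=0.
\]
The argument of $\mathfrak p$ converges uniformly to $n_0u_0(t)$ as $\eps\to0$, and $n_0u_0(t)$ converges uniformly to $n_0^{in}u_0^{in}$ as $t\to0$. Therefore $\mathfrak p(n_0^{in}u_0^{in})=0$.

On the other hand, with $h_0=x_1x_2\la x\ra^{-2}$,
\[
n_0^{in}u_0^{in}=u_0^{in}+\frac{\lambda^2}2h_0\,\mathbf e_2-\frac{\lambda^2}4\big(\p_1(h_0\sin2x_1)-\p_1h_0\sin2x_1\big)\mathbf e_2.
\]
Since $|\p_1h_0|\ls|x|^{-1}$ and $\int|x|^{-1}|\phi_R|\,dx\ls\int_1^Rs^{-3/2}ds\ls1$, the seminorm vanishes on every term except the second. But
\[
\la h_0\mathbf e_2,\phi_R\ra=\int_1^R\!\!\int\frac{x_1^2x_2^2}{4s^2\la x\ra^2}\,\Phi_s\,dx\,ds\ge c\log R.
\]
So $\mathfrak p(n_0^{in}u_0^{in})>0$, a contradiction.\qed

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
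\bibitem{Bl} A. Blaustein, \emph{Diffusive limit of the Vlasov-Poisson-Fokker-Planck model: quantitative and strong convergence results}, arXiv:2210.10396.
\bibitem{Bo} F. Bouchut, \emph{Existence and uniqueness of a global smooth solution for the Vlasov-Poisson-Fokker-Planck system in three dimensions}, J. Funct. Anal. 111 (1993), 239--258.
\bibitem{Ca} M. Cannone, \emph{A generalization of a theorem by Kato on Navier-Stokes equations}, Rev. Mat. Iberoamericana 13 (1997), 515--541.
\bibitem{CKL} M. Chae, K. Kang, J. Lee, \emph{Global existence of weak and classical solutions for the Navier-Stokes-Vlasov-Fokker-Planck equations}, J. Differential Equations 251 (2011), 2431--2465.
\bibitem{Ch} S. Chandrasekhar, \emph{Stochastic problems in physics and astronomy}, Rev. Modern Phys. 15 (1943), 1--89.
\bibitem{CJ} Y.-P. Choi, J. Jung, \emph{Quantitative light-particle limit for the Vlasov-Fokker-Planck-Navier-Stokes system}, arXiv:2601.19110.
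\bibitem{Da} R. Danchin, \emph{Fujita-Kato solutions and optimal time decay for the Vlasov-Navier-Stokes system in the whole space}, arXiv:2405.09937.
\bibitem{FQW} Z. Fang, K. Qi, H. Wen, \emph{The small Deborah number limit for the fluid-particle flows: incompressible case}, arXiv:2610.39204.
\bibitem{FQW2} Z. Fang, K. Qi, H. Wen, \emph{The small Deborah number limit for the compressible fluid-particle flows}, arXiv:2602.14412.
\bibitem{GIP} I. Gallagher, D. Iftimie, F. Planchon, \emph{Asymptotics and stability for global solutions to the Navier-Stokes equations}, Ann. Inst. Fourier 53 (2003), 1387--1424.
\bibitem{GHMZ} T. Goudon, L. He, A. Moussa, P. Zhang, \emph{The Navier-Stokes-Vlasov-Fokker-Planck system near equilibrium}, SIAM J. Math. Anal. 42 (2010), 2177--2202.
\bibitem{GJV} T. Goudon, P.-E. Jabin, A. Vasseur, \emph{Hydrodynamic limit for the Vlasov-Navier-Stokes equations. Part I: Light particles regime}, Indiana Univ. Math. J. 53 (2004), 1495--1515.
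\bibitem{Ka} T. Kato, \emph{Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z. 187 (1984), 471--480.
\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin, V. \v Sver\'ak, \emph{Liouville theorems for the Navier-Stokes equations and applications}, Acta Math. 203 (2009), 83--105.
\bibitem{LS} H.-L. Li, L.-Y. Shou, \emph{Global existence and vanishing viscosity limit of the compressible Navier-Stokes-Vlasov-Fokker-Planck system in critical spaces}, arXiv:2609.17362.
\bibitem{LW} J. Li, H. Wen, \emph{Global hydrodynamic limit of the incompressible Navier-Stokes/Vlasov-Fokker-Planck system with large data}, arXiv:2610.25696.
\bibitem{Ni} J. Ni, \emph{Global unique solvability of the inhomogeneous Navier-Stokes-Vlasov-Fokker-Planck equations with bounded density}, arXiv:2612.17581.
\bibitem{RZ} C. Ren, X. Zhang, \emph{Heat kernel estimates for kinetic SDEs with drifts being unbounded and in Kato's class}, arXiv:2401.13873.
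\end{thebibliography}

\end{document}
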